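\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\RO}{RO}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\ITP}{\mathrm{ITP}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\begin{document}
\title[Separating the strong and super tree properties]{Separating the strong and super tree properties at the successor of a singular cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The successor of a singular limit of strongly compact cardinals always has the strong tree property. We show that it need not have the super tree property. We also construct a model in which $\aleph_{\omega+1}$ has the strong tree property but not the super tree property.
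\end{abstract}
\maketitle

\section{Introduction}

This paper compares the strong tree property with the super tree property at successors of singular cardinals.

By Jech \cite{Jech} and Magidor \cite{Magidor}, at an inaccessible cardinal these properties characterize strong compactness and supercompactness respectively, and so they can differ there \cite{Menas}. The work of Wei\ss{} \cite{Weiss} and Viale--Wei\ss{} \cite{VW} carries this difference down to $\omega_2$, by analysing models in which $\omega_2$ is the former large cardinal.

At the successor of a singular cardinal $\nu$, the compactness comes instead from large cardinals below $\nu$. Magidor and Shelah \cite{MS} proved the tree property at $\nu^+$ when $\nu$ is a singular limit of strongly compact cardinals. Fontanella \cite{Fontanella} obtained the strong tree property from the same hypothesis, and forced it at $\aleph_{\omega+1}$. Hachtman and Sinapova \cite{HS} obtained the super tree property at $\nu^+$ when $\nu$ is a limit of $\omega$ many \emph{supercompact} cardinals, and they also forced it at $\aleph_{\omega+1}$. Adkisson \cite{Adkisson} extended this work to uncountable cofinalities. These results leave the following problem:
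\begin{center}
\textit{Does the successor of a singular limit of strongly compact cardinals\\ have the super tree property?}
\end{center}
We show that the answer is negative. To our knowledge, no model separating the two properties at the successor of a singular cardinal was known.

\begin{theorem}\label{thmA}
Let $\langle\kappa_\xi\mid\xi<\tau\rangle$ be an increasing sequence of supercompact cardinals, where $\tau<\kappa_0$ is a limit ordinal. Let $\nu$ be its supremum and let $\mu>\nu$ be measurable. There is a forcing extension in which every $\kappa_\xi$ is strongly compact, $\mu$ is measurable, and $\ITP(\rho,\mu^+)$ fails for every regular $\rho$ with $\omega_2\le\rho\le\mu$. In particular, $\nu^+$ has the strong tree property there, but not the super tree property.
\end{theorem}

\begin{theorem}\label{thmB}
Suppose that there are infinitely many supercompact cardinals with a measurable cardinal above them. There is a forcing extension in which $\aleph_{\omega+1}$ has the strong tree property but not the super tree property.
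\end{theorem}

We add a square-like matrix of height $\mu^+$ and width $\mu$ which refutes the super tree property. Threading a column of the matrix makes the $\kappa_\xi$ supercompact again. The main point is that the Boolean completion of the threading forcing carries a $\mu$-complete ultrafilter. Along such an ultrafilter, cofinal branches and fine measures can be pulled back from the threaded extension, whereas ineffable branches and normal measures need not come back.

The matrix is a variant of the indexed squares of Cummings--Foreman--Magidor \cite{CFM} and Lambie-Hanson \cite{LH}, and its threading follows a familiar pattern (see \cite{HLH}). The new requirement is clause (4) of Definition \ref{matrix}. The idea of recovering strong compactness from a generic filter over an ultrapower is Magidor's; see \cite{AC}, and \cite{ST} for a recent use. A related construction of generic filters over ultrapowers, due to Woodin, appears in \cite{BG}. For the connection between such filters and ultrafilters on Boolean algebras, see \cite{HSea}.

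For background on iterations and on lifting embeddings we refer to \cite{Cummings}. We write $q\le p$ when $q$ is stronger than $p$, and we add a weakest condition to a poset whenever one is needed.

The paper is organized as follows:
\begin{itemize}
\item Section 2 contains the definitions, the quoted results and the pull-back lemma.
\item Section 3 extends Laver's indestructibility theorem to a class of posets which are not directed closed.
\item Section 4 defines matrices and builds from them thin lists without ineffable branches.
\item Section 5 adds a matrix by forcing.
\item Section 6 constructs the ultrafilter on the threading forcing.
\item Section 7 proves Theorems \ref{thmA} and \ref{thmB}.
\item Section 8 lists some open problems.
\end{itemize}

\section{Preliminaries}

An ordinal $\gamma>0$ is a \emph{limit point} of a set of ordinals $x$ if $\sup(x\cap\gamma)=\gamma$. We let $\acc(x)$ be the set of limit points of $x$ which belong to $x$. Limit ordinals are nonzero. A poset is \emph{$\rho$-distributive} if the intersection of fewer than $\rho$ dense open sets is dense. The Boolean completion of $\bP$ is $\RO(\bP)$. An ultrafilter on it is \emph{$\mu$-complete} if it is closed under infima of fewer than $\mu$ elements.

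\begin{definition}[\cite{Weiss}]
Let $\rho$ be regular and uncountable, and let $\theta\ge\rho$. A \emph{$P_\rho(\theta)$-list} is a sequence $\langle d_x\mid x\in P_\rho(\theta)\rangle$ with $d_x\subseteq x$.
\begin{enumerate}
\item The list is \emph{thin} if, for club many $y\in P_\rho(\theta)$, the level $L_y=\{d_x\cap y\mid y\subseteq x\}$ has size less than $\rho$.
\item A set $b\subseteq\theta$ is a \emph{cofinal branch} if $b\cap y\in L_y$ for every $y\in P_\rho(\theta)$.
\item A set $b\subseteq\theta$ is an \emph{ineffable branch} if $\{x\mid d_x=b\cap x\}$ is stationary.
\end{enumerate}
$\TP(\rho,\theta)$ says that every thin $P_\rho(\theta)$-list has a cofinal branch, and $\ITP(\rho,\theta)$ says that every such list has an ineffable branch. The cardinal $\rho$ has the \emph{strong tree property} if $\TP(\rho,\theta)$ holds for all $\theta\ge\rho$, and the \emph{super tree property} if $\ITP(\rho,\theta)$ holds for all $\theta\ge\rho$.
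\end{definition}

We use the following results.

\begin{theorem}[Fontanella \cite{Fontanella}]\label{font}
\leavevmode
\begin{enumerate}
\item The successor of a singular limit of strongly compact cardinals has the strong tree property.
\item Let $\langle\kappa_n\mid n<\omega\rangle$ be an increasing sequence of supercompact cardinals, each indestructible under $\kappa_n$-directed closed forcing. There is a strong limit cardinal $\chi<\kappa_0$ of cofinality $\omega$ such that
\[\bR_\chi=\Col(\omega,\chi)\times\Col(\chi^+,{<}\kappa_0)\times\prod_{n<\omega}\Col(\kappa_n,{<}\kappa_{n+1})\]
forces the strong tree property at $\aleph_{\omega+1}$. (The product has full support.)
\end{enumerate}
\end{theorem}

\begin{lemma}\label{pull}
Let $\bT$ be $\mu$-distributive, let $\mathcal U$ be a $\mu$-complete ultrafilter on $\RO(\bT)$, and let $\rho<\mu$ be regular and uncountable.
\begin{enumerate}
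\item If $\|\rho\text{ is strongly compact}\|\in\mathcal U$, then $\rho$ is strongly compact.
\item If $\|\rho\text{ has the strong tree property}\|\in\mathcal U$, then $\rho$ has the strong tree property.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\theta\ge\rho$. Forcing with $\bT$ does not change $P_\rho(\theta)$, and clubs in $P_\rho(\theta)$ remain clubs.

(1) Let $\dot W$ name, with Boolean value in $\mathcal U$, a fine $\rho$-complete ultrafilter on $P_\rho(\theta)$. Then $\{X\subseteq P_\rho(\theta)\mid \|X\in\dot W\|\in\mathcal U\}$ is a fine $\rho$-complete ultrafilter.

(2) Fix a list which is thin as witnessed by a club $E$. It remains a thin list after forcing with $\bT$. Let $\dot b$ name, with Boolean value in $\mathcal U$, a cofinal branch. For $y\in E$ we have $|L_y|<\mu$, so there is a unique $b_y\in L_y$ with $\|\dot b\cap y=b_y\|\in\mathcal U$. If $y\subseteq z$ are in $E$, then $b_z\cap y=b_y$. Hence $b=\bigcup_{y\in E}b_y$ satisfies $b\cap y\in L_y$ for $y\in E$. Since $E$ is cofinal, the same holds for all $y$.
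\end{proof}

\section{Stationarily closed forcing}

The forcing which adds a matrix together with a thread is not directed closed. However, its generic filters have lower bounds after a supercompactness embedding is applied. We isolate the reason for this. The definition is in the spirit of Shelah's completeness along a stationary set \cite{Shelah}.

Directed sets are nonempty, and two conditions are \emph{equivalent} if each extends the other.

\begin{definition}
A \emph{limit operation} on a poset $\bP$ is a function $\ell$ which assigns to every countable directed $A\subseteq\bP$ a lower bound $\ell(A)$, so that:
\begin{enumerate}
\item if $A$ has a least element, then $\ell(A)$ is equivalent to it;
\item if $A$ and $A'$ generate the same filter, then $\ell(A)$ and $\ell(A')$ are equivalent.
\end{enumerate}
A directed set $F\subseteq\bP$ is \emph{$\ell$-stationary} if
\[\{A\in[F]^{\le\omega}\mid A\text{ is directed and } p\le\ell(A)\text{ for some }p\in F\}\]
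is stationary in $[F]^{\le\omega}$. For regular $\rho>\omega$, the poset $\bP$ is \emph{$\rho$-stationarily closed} if it has a limit operation $\ell$ such that every $\ell$-stationary directed set of size less than $\rho$ has a lower bound.
\end{definition}

Every $\rho$-directed closed poset is $\rho$-stationarily closed, and every $\rho$-stationarily closed poset is $\sigma$-closed.

\begin{lemma}\label{basic}
Let $\bP$ be $\rho$-stationarily closed, as witnessed by $\ell$.
\begin{enumerate}
\item $\bP$ is $\rho$-distributive.
\item If $G\subseteq\bP$ is generic, then $G$ is $\ell$-stationary in $V[G]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We build a decreasing sequence $\langle p_\xi\rangle$ of any prescribed length less than $\rho$, entering the given dense open sets at successor steps. If $\cf(\xi)=\omega$, let $p_\xi=\ell(A)$ for some countable $A$ cofinal in the sequence so far. If $\cf(\xi)>\omega$, then for every nonempty countable $a\subseteq\xi$ without a maximum, $\ell(\{p_\zeta\mid\zeta\in a\})$ is equivalent to $p_{\sup a}$. So $\{p_\zeta\mid\zeta<\xi\}$ is $\ell$-stationary, and it has a lower bound.

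(2) Let $p$ force that $\dot h:\dot G^{<\omega}\to\dot G$. Take a countable elementary submodel $N$ of a large $H_\theta$ containing these objects, and an $N$-generic filter $A\subseteq\bP\cap N$ with $p\in A$. Then $\ell(A)$ extends $p$ and forces that $A=\dot G\cap N$, that $A$ is closed under $\dot h$, and that $\ell(A)\in\dot G$.
\end{proof}

\begin{lemma}\label{iter}
Let $\bP$ be an iteration of posets $\dot\bQ_\xi$, each forced to be $\rho$-stationarily closed. Suppose that every limit taken is inverse or direct, and that direct limits are taken only at stages of cofinality at least $\rho$. Then $\bP$ is $\rho$-stationarily closed.
\end{lemma}
\begin{proof}
Fix names $\dot\ell_\xi$ for witnesses. For $F\subseteq\bP$, let $F(\xi)$ denote, in the extension by $\bP_\xi$, the set of interpretations of $p(\xi)$ for $p\in F$. The union of fewer than $\rho$ supports is a support.

For countable directed $A$, define $\ell(A)$ by recursion. The condition $\ell(A)\restriction\xi$ bounds $\{p\restriction\xi\mid p\in A\}$, so it forces $A(\xi)$ to be directed. Let $\ell(A)(\xi)$ name $\dot\ell_\xi(A(\xi))$. Outside the union of the supports of the members of $A$ we may take the trivial name. By induction on $\xi$, this defines a limit operation. In particular every $\bP_\xi$ is $\sigma$-closed.

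Let $F$ be directed and $\ell$-stationary, as witnessed by the stationary set $\mathcal S$, and let $|F|<\rho$. We define a lower bound $q$ by recursion, trivially outside the union of the supports. Suppose that $q\restriction\xi$ bounds $\{p\restriction\xi\mid p\in F\}$, and work in an extension $V[G_\xi]$ with $q\restriction\xi\in G_\xi$. The set $F(\xi)$ is directed. By $\sigma$-closure $\mathcal S$ is still stationary, so $\{A(\xi)\mid A\in\mathcal S\}$ is stationary in $[F(\xi)]^{\le\omega}$. For $A\in\mathcal S$ there is $p\in F$ with $p\le\ell(A)$. Then $\ell(A)\restriction\xi\in G_\xi$, and $p(\xi)\le\ell_\xi(A(\xi))$. Thus $F(\xi)$ is $\ell_\xi$-stationary, and we let $q(\xi)$ name a lower bound for it.
\end{proof}

The next proof is Laver's \cite{Laver}, apart from the construction of the master condition.

\begin{prop}\label{prep}
Let $\langle\kappa_\xi\mid\xi<\tau\rangle$ and $\nu$ be as in Theorem \ref{thmA}. There is a forcing of size at most $2^\nu$ after which each $\kappa_\xi$ is supercompact, and remains so after any $\kappa_\xi$-stationarily closed forcing.
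\end{prop}
\begin{proof}
Fix Laver functions $g_\xi:\kappa_\xi\to V_{\kappa_\xi}$. We define an Easton support iteration $\bP$ of length $\nu$. A stage $\gamma$ is trivial unless, for some $\xi$, the following hold:
\begin{itemize}
\item $\gamma$ is inaccessible and $\sup_{\zeta<\xi}\kappa_\zeta<\gamma<\kappa_\xi$;
\item $\bP_\gamma\subseteq V_\gamma$ and $g_\xi[\gamma]\subseteq V_\gamma$;
\item $g_\xi(\gamma)$ is a pair whose first entry is a $\bP_\gamma$-name for a $\gamma$-stationarily closed poset.
\end{itemize}
In that case we force with this poset.

Fix $\kappa=\kappa_\xi$ and a $\bP$-name $\dot\bQ$ for a $\kappa$-stationarily closed poset. Write $\bP*\dot\bQ\cong\bP_\kappa*\dot\bR$. By Lemma \ref{iter}, $\dot\bR$ is forced to be $\kappa$-stationarily closed. Let $G*h$ be generic for $\bP_\kappa*\dot\bR$, and let $\ell\in V[G]$ be a witness for $\bR$. Take $\theta\ge\kappa$ with $\dot\bR\in H_\theta$, and put $\theta^*=2^{2^\theta}$. Choose a $\theta^*$-supercompactness embedding $j:V\to M$ with critical point $\kappa$ and $j(g_\xi)(\kappa)=(\dot\bR,\theta^*)$. Then
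\[j(\bP_\kappa)\cong\bP_\kappa*\dot\bR*\dot\bP',\]
and all nontrivial stages of $\bP'$ lie above $\theta^*$. The model $M[G*h]$ is closed under $\theta^*$-sequences in $V[G*h]$. By Lemma \ref{iter}, $\bP'*j(\dot\bR)$ is $(\theta^*)^+$-stationarily closed in $M[G*h]$. By closure, it is so in $V[G*h]$ as well.

Let $H$ be $\bP'$-generic over $V[G*h]$, and lift $j$ to $j:V[G]\to M[G*h*H]$. The directed set $j[h]$ belongs to the target model and has size less than $j(\kappa)$ there. By Lemma \ref{basic}, the set of countable directed $A\subseteq h$ with $\ell(A)\in h$ is stationary in $V[G*h]$. It stays stationary in $V[G*h*H]$, because $\bP'$ is $\sigma$-closed. Every such $A$ lies in $V[G]$, so $j[A]=j(A)$ and
\[j(\ell)(j[A])=j(\ell(A))\in j[h].\]
Hence $j[h]$ is $j(\ell)$-stationary in $M[G*h*H]$, and it has a lower bound in $j(\bR)$.

Force below this bound and lift $j$ to $V[G*h]$. The normal fine measure on $P_\kappa(\theta)^{V[G*h]}$ derived from $j[\theta]$ is a subset of a set of $V[G*h]$ of size at most $\theta^*$. By Lemma \ref{basic}, $\bP'*j(\dot\bR)$ adds no such subsets. So the measure lies in $V[G*h]$.
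\end{proof}

\section{Matrices and thin lists}

In this section and the next two, $\mu\ge\omega_2$ is regular and $\lambda=\mu^+$.

\begin{definition}\label{matrix}
A \emph{matrix of height $\delta\le\lambda$} assigns to every limit ordinal $\beta<\delta$ an ordinal $f(\beta)$, a set $I_\beta$ and a sequence $\langle C_{\beta,\alpha}\mid\alpha\in I_\beta\rangle$, so that:
\begin{enumerate}
\item $I_\beta\subseteq\mu$ is co-bounded, $f(\beta)\in I_\beta$, and each $C_{\beta,\alpha}$ is a club in $\beta$;
\item if $\gamma\in\acc(C_{\beta,\alpha})$, then $\alpha\in I_\gamma$ and $C_{\gamma,\alpha}=C_{\beta,\alpha}\cap\gamma$;
\item if $\gamma<\beta$ is a limit ordinal, then $\gamma\in\acc(C_{\beta,\alpha})$ for all sufficiently large $\alpha<\mu$;
\item if $\omega<\cf(\beta)<\mu$, then $\{\gamma<\beta\mid\cf(\gamma)=\omega,\ f(\gamma)=f(\beta)\}$ is stationary in $\beta$.
\end{enumerate}
For $\alpha<\mu$, let $\bT_\alpha$ be the set of pairs $(\alpha,\beta)$ with $\alpha\in I_\beta$. It is ordered by
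\[(\alpha,\beta)\le(\alpha,\gamma)\iff \beta=\gamma\ \text{ or }\ \gamma\in\acc(C_{\beta,\alpha}),\]
which is transitive by (2). The \emph{threading forcing} $\bT$ is the disjoint union of the $\bT_\alpha$. A \emph{thread} of a matrix of height $\lambda$ is an unbounded $B\subseteq\lambda$ such that $\{\alpha\}\times B$ is a chain in $\bT_\alpha$ for some $\alpha$.
\end{definition}

\begin{prop}\label{list}
If there is a matrix of height $\lambda$ with no thread, then $\ITP(\rho,\lambda)$ fails for every regular $\rho$ with $\omega_2\le\rho\le\mu$.
\end{prop}
\begin{proof}
Fix a bijection $\pi:\lambda^{<\omega}\to\lambda$. For every $\gamma<\lambda$ of cofinality $\omega$, fix an increasing cofinal map $c_\gamma:\omega\to\gamma$. Let $E$ be the club of nonempty $x\in P_\rho(\lambda)$ which are closed under the successor function, under $f$ and under $\pi$, and which contain the entries of $\pi^{-1}(\xi)$ for all $\xi\in x$. Put $d_x=\emptyset$ for $x\notin E$. For $x\in E$ there are two cases.

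\smallskip
\textbf{Case 1.} Some limit point of $x$ of cofinality $\omega$ is not in $x$. Let $\gamma_x$ be the least one, and let $\xi_n=\min(x\setminus c_{\gamma_x}(n))$, so that $\sup_n\xi_n=\gamma_x$. Put
\[d_x=\{\pi(\xi_0,\dots,\xi_n)\mid n<\omega\}.\]

\textbf{Case 2.} Otherwise. Let $\beta=\sup x$ and $\alpha=f(\beta)$. Since $\beta\notin x$, we have $\omega<\cf(\beta)<\mu$. By clause (4), some limit point $\gamma<\beta$ of $x$ has cofinality $\omega$ and satisfies $f(\gamma)=\alpha$. Then $\gamma\in x$, and therefore $\alpha\in x$. Put
\[d_x=\{\pi(\alpha,\gamma)\mid\gamma\in x\cap\acc(C_{\beta,\alpha})\}.\]
Note that $x\cap\acc(C_{\beta,\alpha})$ is cofinal in $\beta$, because it contains every common limit point of $x$ and $C_{\beta,\alpha}$ of cofinality $\omega$.

\smallskip
\emph{The list is thin.} Let $y\in E$. We show that $|L_y|\le|y|$. There are only $|y|$ finite subsets of $y$, and $y$ has at most $|y|$ limit points. So consider $x\supseteq y$ with $d_x\cap y$ infinite.

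In Case 1, all the $\xi_n$ belong to $y$. Thus $\gamma_x$ is a limit point of $y$, and $\xi_n=\min(y\setminus c_{\gamma_x}(n))$. So $d_x$ is determined by $y$ and $\gamma_x$.

In Case 2, we have $\alpha\in y$, and $d_x\cap y$ is determined by $\alpha$ and the infinite set $z=y\cap\acc(C_{\beta,\alpha})$. Let $\gamma$ be the largest limit point of $z$. Either $\gamma=\beta$ or $\gamma\in\acc(C_{\beta,\alpha})$, and in both cases $z\cap\gamma=y\cap\acc(C_{\gamma,\alpha})$. Also $z\setminus\gamma$ is finite. So $d_x\cap y$ is determined by an element of $y$, a limit point of $y$ and a finite subset of $y$.

\smallskip
\emph{There is no ineffable branch.} Suppose that $b\subseteq\lambda$ and that $d_x=b\cap x$ for all $x$ in a stationary set $S\subseteq E$. We may assume that all members of $S$ fall under the same case.

Suppose that this is Case 1. If $b$ is uncountable, then since $\rho\ge\omega_2$, some $x\in S$ contains uncountably many elements of $b$. This is impossible, as $d_x$ is countable. If $b$ is countable, let $\gamma$ be the supremum of the entries of the sequences in $\pi^{-1}[b]$, and take $x\in S$ with $b\cup\{\gamma\}\subseteq x$. Then $d_x=b$, so $\gamma=\gamma_x\notin x$, a contradiction.

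Suppose that it is Case 2. Then $b\neq\emptyset$, and any two elements of $b$ lie in a common $d_x$ with $x\in S$. So there is a single $\alpha$ such that $b=\pi[\{\alpha\}\times B]$ for some $B\subseteq\lambda$. For every $x\in S$ we have $f(\sup x)=\alpha$, and $B\cap x$ is cofinal in $\sup x$. Hence $B$ is unbounded in $\lambda$. Any $\gamma<\gamma'$ in $B$ lie in a common set $\acc(C_{\beta,\alpha})$, so $\gamma\in\acc(C_{\gamma',\alpha})$ by clause (2). Thus $B$ is a thread, a contradiction.
\end{proof}

\section{Adding a matrix}

\begin{definition}
$\bS$ is the set of matrices $s$ of height $\beta_s+1$, where $\beta_s<\lambda$ is a limit ordinal, ordered by end extension. For $\alpha<\mu$, let $\bS_\alpha=\{s\in\bS\mid\alpha\in I_{\beta_s}\}$, and order it by
\[t\le_\alpha s\iff t\le s\ \text{ and }\ (\alpha,\beta_t)\le(\alpha,\beta_s)\text{ in the matrix }t.\]
\end{definition}

There is an obvious condition with $\beta_s=\omega$. Directed subsets of $\bS$ and of $\bS_\alpha$ are chains. We begin with two ways of extending conditions.

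\begin{lemma}\label{succ}
Let $s\in\bS$ and $J\subseteq\mu$. For $\alpha\in J$, let $\gamma_\alpha\le\beta_s$ be a limit ordinal with $\alpha\in I_{\gamma_\alpha}$. Suppose that $\alpha\in J$ and $\gamma_\alpha=\beta_s$ for all sufficiently large $\alpha$. Then there is $t\le s$ with $\beta_t=\beta_s+\omega$, $I_{\beta_t}=\mu$, and $\gamma_\alpha\in\acc(C_{\beta_t,\alpha})$ for all $\alpha\in J$.

In particular, if $\gamma\le\beta_s$ and $\alpha\in I_\gamma$, then there is $t\le s$ in $\bS_\alpha$ with $\gamma\in\acc(C_{\beta_t,\alpha})$.
\end{lemma}
\begin{proof}
Let $e=\{\beta_s+n\mid 0<n<\omega\}$ and $f(\beta_t)=0$. Put $C_{\beta_t,\alpha}=C_{\gamma_\alpha,\alpha}\cup\{\gamma_\alpha\}\cup e$ for $\alpha\in J$, and $C_{\beta_t,\alpha}=e$ for $\alpha\notin J$. Clauses (1) and (2) are clear, and (4) is vacuous at $\beta_t$. Clause (3) holds because $\gamma_\alpha=\beta_s$ for large $\alpha$.

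For the last assertion, take $J=I_{\beta_s}\cup\{\alpha\}$, with $\gamma_\alpha=\gamma$ and $\gamma_{\alpha'}=\beta_s$ for $\alpha'\ne\alpha$.
\end{proof}

Let $F\subseteq\bS$ be a chain with no least element and with $|F|\le\mu$. Put $\beta_F=\sup_{s\in F}\beta_s$, and let $I(F)$ be the set of $\alpha$ such that $F$ is a chain in $\bS_\alpha$. By clause (3), $I(F)$ is co-bounded whenever $|F|<\mu$.

\begin{lemma}\label{lim}
Let $F$ be as above, let $I\subseteq I(F)$ be co-bounded, and let $\alpha_0\in I$. If $\omega<\cf(\beta_F)<\mu$, assume that $\{\gamma<\beta_F\mid\cf(\gamma)=\omega,\ f(\gamma)=\alpha_0\}$ is stationary, where $f$ is computed in $\bigcup F$. Then there is $t\in\bS$ with $\beta_t=\beta_F$, $I_{\beta_t}=I$ and $f(\beta_t)=\alpha_0$, which is a $\le_\alpha$-lower bound of $F$ for every $\alpha\in I$.
\end{lemma}
\begin{proof}
Extend $\bigcup F$ by $C_{\beta_F,\alpha}=\bigcup_{s\in F}C_{\beta_s,\alpha}$ for $\alpha\in I$. This is a union of clubs which end extend one another, and each $\beta_s$ is an accumulation point of the later ones. So it is a club in $\beta_F$. Clauses (2) and (3) at $\beta_F$ follow from the same clauses at the $\beta_s$, and clause (4) was assumed.
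\end{proof}

\begin{lemma}\label{closed}
Each $\bS_\alpha$ is $\mu$-stationarily closed.
\end{lemma}
\begin{proof}
Let $A$ be a countable chain in $\bS_\alpha$. If it has a least element, let $\ell(A)$ be that element. Otherwise Lemma \ref{lim} gives a lower bound $t$ with $\beta_t=\beta_A$ and $f(\beta_t)=\alpha$. Let $\ell(A)$ be such a bound, chosen to depend only on the filter generated by $A$.

Let $F$ be an $\ell$-stationary chain with $|F|<\mu$ and no least element. By Lemma \ref{lim}, with $I=I(F)$ and $\alpha_0=\alpha$, it suffices to check the stationarity assumption when $\cf(\beta_F)>\omega$. Let $C\subseteq\beta_F$ be a club. Club many countable $A\subseteq F$ have no least element and satisfy $\beta_A\in C$. For one of them, $\ell(A)$ is extended by a member of $F$. Then $\beta_A\in C$ has cofinality $\omega$, and $f(\beta_A)=\alpha$ in $\bigcup F$.
\end{proof}

The following lemma treats all the columns at once. It is the source of the ultrafilter.

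\begin{lemma}\label{key}
For each $\alpha<\mu$, let $E_\alpha$ be dense open in $\bS_\alpha$. Then $\bigcap_{\alpha<\mu}E_\alpha$ is dense in $\bS$.
\end{lemma}
\begin{proof}
Given $s$, we construct $\langle t_\xi\mid\xi\le\mu\rangle$ with $I_{\beta_{t_\xi}}=\mu$, strictly decreasing in every order $\le_\alpha$. Let $t_0\le s$ be given by Lemma \ref{succ}.

Given $t_\xi$, choose $u\in E_\xi$ with $u\le_\xi t_\xi$ and $u\neq t_\xi$. For $\alpha<\mu$, let $\gamma_\alpha=\beta_u$ if $u\le_\alpha t_\xi$, and let $\gamma_\alpha=\beta_{t_\xi}$ otherwise. The first alternative holds for $\alpha=\xi$, and by clause (3) it holds for all large $\alpha$. Apply Lemma \ref{succ} to $u$, with $J=\mu$, to obtain $t_{\xi+1}$. Then $t_{\xi+1}\le_\alpha t_\xi$ for every $\alpha$. Also $t_{\xi+1}\le_\xi u$, so $t_{\xi+1}\in E_\xi$.

At a limit $\xi$, apply Lemma \ref{lim} to $\{t_\zeta\mid\zeta<\xi\}$ with $I=\mu$ and $\alpha_0=0$. The stationarity assumption holds, because $\langle\beta_{t_\zeta}\mid\zeta<\xi\rangle$ is continuous and $f(\beta_{t_\zeta})=0$ for limit $\zeta$.

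Finally, $t_\mu\le_\alpha t_{\alpha+1}\in E_\alpha$ for every $\alpha<\mu$.
\end{proof}

\begin{lemma}\label{generic}
$\bS$ is $\lambda$-distributive. The union of a generic filter is a matrix of height $\lambda$ with no thread. For every $\alpha<\mu$, the map $s\mapsto(s,(\alpha,\beta_s))$ is a dense embedding of $\bS_\alpha$ into $\bS*\dot\bT_\alpha$.
\end{lemma}
\begin{proof}
If $E$ is dense open in $\bS$, then $E\cap\bS_\alpha$ is dense open in $\bS_\alpha$, by the last assertion of Lemma \ref{succ}. So Lemma \ref{key} gives distributivity. By induction on $\gamma<\lambda$, the set $\{s\mid\beta_s>\gamma\}$ is dense: use Lemma \ref{succ}, together with distributivity at limit $\gamma$. Hence the generic object has height $\lambda$. It is a matrix, since no $\mu$-sequences are added. Lemma \ref{succ} also shows that $\bT_\alpha$ is forced to be nonempty, and that the stated map has dense range.

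Suppose that $s_0$ forces $\dot B$ to be a thread, as witnessed by $\alpha$. Choose $s_{n+1}\le s_n$ and $\gamma_n$ with $\beta_{s_n}<\gamma_n<\beta_{s_{n+1}}$ and $s_{n+1}\Vdash\gamma_n\in\dot B$. Let $\beta=\sup_n\gamma_n$. By Lemma \ref{lim}, the $s_n$ have a lower bound $t$ with $\beta_t=\beta$ and $\alpha\notin I_\beta$. Take $u\le t$ which forces $\gamma\in\dot B$ for some $\gamma$ with $\beta<\gamma\le\beta_u$. In the matrix $u$, every $\gamma_n$ belongs to $C_{\gamma,\alpha}$, so $\beta\in\acc(C_{\gamma,\alpha})$. By clause (2), $\alpha\in I_\beta$, a contradiction.
\end{proof}

\section{An ultrafilter on the threading forcing}

\begin{definition}
A matrix of height $\lambda$ is \emph{full} if:
\begin{enumerate}
\item every $\bT_\alpha$ is $\mu$-distributive;
\item whenever $D_\alpha$ is dense open in $\bT_\alpha$ for each $\alpha<\mu$, there is a single $\beta<\lambda$ such that $(\alpha,\beta)\in D_\alpha$ for all $\alpha<\mu$.
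\end{enumerate}
\end{definition}

\begin{lemma}\label{full}
The $\bS$-generic matrix is full.
\end{lemma}
\begin{proof}
For a name $\dot D$ for a dense open subset of $\bT_\alpha$, let
\[E(\alpha,\dot D)=\{s\in\bS_\alpha\mid s\Vdash_{\bS}(\alpha,\beta_s)\in\dot D\}.\]
This set is open in $\bS_\alpha$. To see that it is dense, let $s\in\bS_\alpha$. Find $u\le s$ and $\gamma\le\beta_u$ such that $u$ forces that $(\alpha,\gamma)\in\dot D$ and $(\alpha,\gamma)\le(\alpha,\beta_s)$. By Lemma \ref{succ}, there is $t\le u$ with $\gamma\in\acc(C_{\beta_t,\alpha})$. Then $t\le_\alpha s$ and $t\in E(\alpha,\dot D)$.

For (1), consider fewer than $\mu$ names $\dot D_i$, and a condition $s$ with $\gamma\le\beta_s$ and $\alpha\in I_\gamma$. Extend $s$ to $t\in\bS_\alpha$ with $\gamma\in\acc(C_{\beta_t,\alpha})$. By Lemmas \ref{closed} and \ref{basic}, there is $t'\le_\alpha t$ in all the sets $E(\alpha,\dot D_i)$. It forces that $(\alpha,\beta_{t'})$ extends $(\alpha,\gamma)$ and lies in every $\dot D_i$.

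For (2), apply Lemma \ref{key} to the sets $E(\alpha,\dot D_\alpha)$.
\end{proof}

\begin{prop}\label{ultra}
Let $U$ be a nonprincipal $\mu$-complete ultrafilter on $\mu$, and let $\bT$ be the threading forcing of a full matrix. Then
\[\mathcal U=\bigl\{b\in\RO(\bT)\bigm| \{\alpha\in I_\beta\mid(\alpha,\beta)\le b\}\in U\text{ for some limit }\beta<\lambda\bigr\}\]
is a $\mu$-complete ultrafilter on $\RO(\bT)$.
\end{prop}
\begin{proof}
If $\gamma<\beta$ are limit ordinals, then by clause (3) of Definition \ref{matrix}, $(\alpha,\beta)\le(\alpha,\gamma)$ for $U$-almost all $\alpha$. So a witness for $b\in\mathcal U$ may be replaced by any larger limit ordinal. Fewer than $\mu$ elements of $\mathcal U$ therefore have a common witness, and their infimum is in $\mathcal U$ by the completeness of $U$. Clearly $\mathcal U$ is upward closed and $0\notin\mathcal U$.

Given $b$, let $D_\alpha$ consist of the conditions of $\bT_\alpha$ which lie below $b$ or below $\neg b$. By fullness, there is $\beta$ with $(\alpha,\beta)\in D_\alpha$ for all $\alpha$. This $\beta$ witnesses that $b\in\mathcal U$ or that $\neg b\in\mathcal U$.
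\end{proof}

To bring the singular cardinal down to $\aleph_\omega$, we need these properties to survive small forcing.

\begin{lemma}\label{small}
Let $|\bR|<\mu$. Suppose that $\bR$ preserves the stationarity of every stationary subset of $\{\gamma<\beta\mid\cf(\gamma)=\omega\}$, for every $\beta$ whose cofinality remains uncountable. Then a full matrix with no thread remains a full matrix with no thread after forcing with $\bR$.
\end{lemma}
\begin{proof}
The cardinals $\mu$ and $\lambda$ remain regular. Clauses (1)--(3) of Definition \ref{matrix} are absolute, and clause (4) is preserved by hypothesis. Every unbounded subset of $\lambda$ in the extension has an unbounded subset in the ground model, so no thread is added.

Let $\dot D$ be an $\bR$-name for a dense open subset of $\bT_\alpha$. For each $r\in\bR$, the set of $t\in\bT_\alpha$ such that some $r'\le r$ forces $t\in\dot D$ is dense open. The intersection $D^*$ of these sets is dense open, by distributivity, and it is forced that $D^*\subseteq\dot D$. Applying this to each member of a sequence of names transfers both clauses of fullness to the extension.
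\end{proof}

\section{The models}

\begin{proof}[Proof of Theorem \ref{thmA}]
First force as in Proposition \ref{prep}, and call the resulting model $V$. That forcing has size less than $\mu$, so $\mu$ is measurable in $V$. Let $U$ be a nonprincipal $\mu$-complete ultrafilter on $\mu$, and let $G\subseteq\bS$ be generic. We show that $V[G]$ is as required.

By Lemma \ref{generic}, $\bS$ adds no $\mu$-sequences. So $\lambda=\mu^+$ in $V[G]$, and $U$ is still a $\mu$-complete ultrafilter. The generic matrix has no thread. By Proposition \ref{list}, $\ITP(\rho,\lambda)$ fails for every regular $\rho$ with $\omega_2\le\rho\le\mu$.

Let $H\subseteq\bT$ be generic over $V[G]$. It selects some column $\alpha$, and by Lemma \ref{generic}, $V[G][H]$ is a generic extension of $V$ by $\bS_\alpha$. By Lemma \ref{closed} and Proposition \ref{prep}, each $\kappa_\xi$ is supercompact in $V[G][H]$. Thus $\bT$ forces over $V[G]$ that each $\kappa_\xi$ is strongly compact.

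By Lemma \ref{full} and Proposition \ref{ultra}, in $V[G]$ the poset $\bT$ is $\mu$-distributive and $\RO(\bT)$ carries a $\mu$-complete ultrafilter. By Lemma \ref{pull}, each $\kappa_\xi$ is strongly compact in $V[G]$.

Finally, $\nu^+$ has the strong tree property by Theorem \ref{font}(1). It does not have the super tree property, since $\nu^+<\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Carry out the previous construction with $\tau=\omega$, and let $\mathcal U\in V[G]$ be the ultrafilter obtained from $U$ in Proposition \ref{ultra}.

By Lemma \ref{iter}, $\bS_\alpha$ followed by a $\kappa_n$-directed closed poset is $\kappa_n$-stationarily closed. So $\bT$ forces over $V[G]$ that each $\kappa_n$ is supercompact and indestructible under $\kappa_n$-directed closed forcing. The posets $\bR_\chi$ of Theorem \ref{font}(2) have size less than $\mu$, and they are the same in $V[G]$ and in its extensions by $\bT$. By that theorem, the Boolean values of the statements
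\[\varphi_\chi:\quad\text{``$\bR_\chi$ forces the strong tree property at $\aleph_{\omega+1}$''},\qquad\chi<\kappa_0,\]
have supremum $1$ in $\RO(\bT)$. Since $\mathcal U$ is $\mu$-complete, one of them belongs to $\mathcal U$. Fix $\chi$, $\beta<\lambda$ and $A\in U$ such that $(\alpha,\beta)\Vdash\varphi_\chi$ for all $\alpha\in A$. Let $K\subseteq\bR_\chi$ be generic over $V[G]$, and put $W=V[G][K]$.

The poset $\bR_\chi$ is the product of a $\sigma$-closed poset with $\Col(\omega,\chi)$. The $\sigma$-closed factor preserves stationary sets of ordinals of cofinality $\omega$. Over the extension by that factor, $\Col(\omega,\chi)$ preserves stationary subsets of ordinals of cofinality greater than $\chi$, and it makes all other cofinalities countable. So Lemma \ref{small} applies, and in $W$ the generic matrix is still a full matrix with no thread. By the L\'evy--Solovay theorem, $U$ generates a $\mu$-complete ultrafilter $U^*$ in $W$. In particular $\aleph_{\omega+1}^W<\mu$, so by Proposition \ref{list}, $\aleph_{\omega+1}$ does not have the super tree property in $W$.

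Let $\mathcal U^*\in W$ be the ultrafilter on $\RO(\bT)^W$ obtained from $U^*$ in Proposition \ref{ultra}. Forcing with $\bT$ over $W$ does not change $\aleph_{\omega+1}$. By the product lemma, for every $\alpha\in A$ the condition $(\alpha,\beta)$ forces over $W$ that $\aleph_{\omega+1}$ has the strong tree property. So the Boolean value of this statement belongs to $\mathcal U^*$. By Lemma \ref{pull}, $\aleph_{\omega+1}$ has the strong tree property in $W$.
\end{proof}

\section{Open Problems}

Our list without an ineffable branch lives on the successor of a measurable cardinal, far above the singular cardinal. The two properties might also come apart at the first possible level.

\begin{question}
Is it consistent that $\aleph_{\omega+1}$ has the strong tree property while $\ITP(\aleph_{\omega+1},\aleph_{\omega+1})$ fails?
\end{question}

The measurable cardinal is used only to produce the ultrafilter of Proposition \ref{ultra}.

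\begin{question}
Can Theorem \ref{thmB} be proved without the measurable cardinal?
\end{question}

The model of Theorem \ref{thmA} has a distributive extension in which the $\kappa_\xi$ are supercompact, so our method cannot start from strong compactness alone.

\begin{question}
Is the conclusion of Theorem \ref{thmA} consistent relative to the same hypothesis with ``supercompact'' weakened to ``strongly compact''?
\end{question}

\end{document}
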